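# Lattices coupled by collisions: arbitrary expansion and hyperbolic local dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller and Liverani proved that a $\mathbb Z^d$-lattice of piecewise expanding maps coupled by rare collisions has a unique SRB measure with exponential space-time mixing. They assumed expansion larger than $4+4d$ and uniformly separated collision zones. We remove both assumptions. We also prove existence of a physical measure, exponential convergence to it, and exponential space-time mixing when the local map is any mixing system with an exponential Young tower. This includes Anosov maps, Sinai billiards and Hénon attractors.

## 1. Introduction

### The model

Let $M$ be a compact metric space of diameter at most 1 and let $T:M\to M$ be Borel. Put $V=\{\pm e_1,\dots,\pm e_d\}$ and fix disjoint Borel *zones* $A_v\subset M$, $v\in V$. The *symbol* of $x\in M$ is $a(x)=v$ if $x\in A_v$, and $a(x)=0$ outside the zones.

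The map $F$ on $\Omega=M^{\mathbb Z^d}$ first applies $T$ to every coordinate. It then exchanges coordinates $i$ and $i+v$ whenever their symbols are $v$ and $-v$.

We regard the coordinates as particles. If $X_p(t)$ is the position at time $t$ of the particle starting at $p$, then $p\mapsto X_p(t)$ is a bijection and
$$(F^tx)_{X_p(t)}=T^tx_p .$$
Which particle occupies site $i$ at time $t$ depends only on the symbols $a(T^sx_p)$ with $s\le t$ and $|p-i|\le t$. Lattice distances are $\ell^1$ distances.

If $\varphi$ depends only on the coordinates in a finite nonempty set $\Lambda_\varphi$, put $[\varphi]=|\Lambda_\varphi|\,\|\varphi\|_{\rm Lip}$. Here $\|\cdot\|_{\rm Lip}$ is the supremum norm plus the Lipschitz constant for the sum metric.

### Previous results

Call $T:[0,1]\to[0,1]$ *piecewise expanding* if it has finitely many $C^2$ branches, $|T'|\ge\lambda>1$, and $|T''|/|T'|^2$ is bounded. Call it *mixing* if it has a unique absolutely continuous invariant probability $\mu$ and $\mu$ is mixing. Let $\mathcal B$ be the space of complex measures on $[0,1]^{\mathbb Z^d}$ with
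$$\|\nu\|:=\sup_i\ \sup\{|\nu(\partial_i\varphi)|:\varphi\text{ local and }C^1,\ |\varphi|\le1\}<\infty .$$

Keller and Liverani [KL09] took the zones to be intervals of length $\varepsilon$. For small $\varepsilon$ they proved uniqueness of the invariant probability in $\mathcal B$ and exponential decay of space-time correlations. They assumed that

* $\lambda>4+4d$, and
* the distances between the zones stay bounded below as $\varepsilon\to0$.

Mixing of $T$ is implicit there, through the use of [KL06]. They remarked that the expansion requirement could be weakened, and expressed the hope of an extension to hyperbolic maps.

To my knowledge, theirs is still the best mixing theorem for this model. Bahsoun and Sélley [BS] studied first collisions in finite lattices. Bahsoun and Phalempin [BP] studied collision statistics in the infinite lattice, taking its mixing from [KL06, KL09]. Both papers treat expanding interval maps. The classical results for lattices of hyperbolic maps, such as [JP, BFG], require uniform hyperbolicity and a smooth coupling close to the identity.

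### New results

**Theorem A.** Let $T$ be any mixing piecewise expanding map. There is $c=c(T)>0$, and for each $d$ there are $\varepsilon_0,C>0$, with the following property. For any disjoint intervals $A_v$ of length at most $\varepsilon_0$, the map $F$ has a unique invariant probability $\mu_A\in\mathcal B$. Moreover:

**(a)** For $\nu\in\mathcal B$ and bounded measurable local $\psi$,
$$|\nu(\psi\circ F^n)-\nu(1)\mu_A(\psi)|\le C\|\nu\|\,|\Lambda_\psi|\,\sup|\psi|\;e^{-cn}.$$

**(b)** For local Lipschitz $\varphi,\psi$ and $n\ge0$,
$$|\mu_A(\varphi\cdot\psi\circ F^n)-\mu_A(\varphi)\mu_A(\psi)|\le C[\varphi][\psi]\,e^{-c(n+\operatorname{dist}(\Lambda_\varphi,\Lambda_\psi))}.\tag{1}$$

**(c)** For every probability $\nu\in\mathcal B$, the empirical measures of $\nu$-almost every orbit converge weakly to $\mu_A$.

Mixing of $T$ is also necessary for (a); see the end of §6.

For general local maps, fix an invariant probability $\mu$ and a reference probability $m$ on $M$. Let $\delta(x)$ be the distance from $x$ to the set of points with a different symbol, or 1 if there are none. This function is 1-Lipschitz. For $0<\alpha\le1$, call the zones *$(K,\alpha)$-regular* if
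$$\mu\{\delta\le r\}\le Kr^\alpha\quad\text{and}\quad T^t_*m\{\delta\le r\}\le Kr^\alpha\qquad(r>0,\ t\ge0).$$
Write $\mu^\infty=\mu^{\otimes\mathbb Z^d}$. Exponential Young towers are recalled in §5.

**Theorem B.** Let $(T,\mu)$ be mixing and have an exponential Young tower, and let $m=\mu$. Given $d,K,\alpha$, there are $\varepsilon_0,C,c>0$, with $c$ independent of $d$ and $K$, such that the following holds. If the zones are $(K,\alpha)$-regular and $\mu(\bigcup_vA_v)\le\varepsilon\le\varepsilon_0$, there is a probability $\mu_A$ that is invariant under $F$ and under translations and has all one-site marginals equal to $\mu$. Moreover:

**(a)** Let $\nu=\bigotimes_pf_pm$, where the $f_p$ are probability densities with $\|f_p\|_{\rm Lip}\le D$. For local Lipschitz $\varphi,\psi$ and $s,n\ge0$,
$$\big|\nu\big(\varphi\circ F^s\cdot(\psi\circ F^{s+n}-\mu_A(\psi))\big)\big|\le CD(1+s)^{d+1}[\varphi][\psi]e^{-cn}.\tag{2}$$
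In particular $F^n_*\nu\to\mu_A$ exponentially fast. The empirical measures of $\nu$-almost every orbit converge weakly to $\mu_A$.

**(b)** The space-time estimate (1) holds.

**(c)** $|\mu_A(\psi)-\mu^\infty(\psi)|\le C[\psi]\,\varepsilon^2|\log\varepsilon|^{d+1}$.

Theorem B applies to mixing $C^2$ Anosov maps and Axiom A attractors, to the mixing piecewise hyperbolic maps of [Y], to Sinai billiard maps [Y, C], and to the Hénon attractors of [BY], each with its SRB measure.

When $\mu$ has bounded density, as for billiards and volume-preserving Anosov maps, small balls are uniformly regular with $\alpha=1$. When $\mu$ is singular, suppose that $\mu(B(z_v,r))\le Cr^\alpha$ at distinct centres $z_v$. Then for each small $\rho$ one can choose radii in $[\rho,2\rho]$ that give regular balls, with $K$ independent of $\rho$. To see this, apply the Hardy–Littlewood weak-type inequality to the image of $\mu|_{B(z_v,3\rho)}$ under $\operatorname{dist}(\cdot,z_v)$.

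We use that a collision exchanges two states, as in the main theorem of [KL09]. We do not treat the other collision rules mentioned in a footnote of that paper.

**Method.** We code each particle by an i.i.d. sequence and attach the unread part of this randomness to sites instead of particles. Two copies of the lattice can then disagree at a late time only if there is a long chain of rare events. This is a form of disagreement percolation [BM]. The rare events are grouped into bursts of arbitrary length. A burst has exponentially small probability in its length and only polynomially many possible locations, so no lower bound on the expansion is needed.

Below, $C$ and $c$ may change from line to line.

## 2. A general criterion

A *tape* is an i.i.d. sequence $\omega=(\omega_t)_{t\in\mathbb Z}$ of *letters* in a standard Borel space. We assume the following, for some $C,\gamma>0$.

**(H1)** There are $M$-valued functions $g_t(\omega)$, $t\in\mathbb Z$, each with law $\mu$, such that $g_{t+1}=Tg_t$ almost surely. For each $k\ge0$ there are functions $g_{t,k}\in M$ and $r_{t,k}\ge0$ of $\omega_{[t-k,t+k]}$ with
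$$\operatorname{dist}(g_t,g_{t,k})\le r_{t,k}\ \text{ a.s.},\qquad \mathbb E\,r_{t,k}\le Ce^{-\gamma k}.$$

**(H2)** There are a random variable $z$ independent of $\omega$ and a point $y=y(z,\omega)$ with law $m$ such that $\mathbb E\operatorname{dist}(T^ty,g_t)\le Ce^{-\gamma t}$ for $t\ge0$.

**(H3)** For $t,k\ge0$ there is a function $y_{t,k}$ of $(z,\omega_{\le t+k})$ with $\mathbb E\operatorname{dist}(T^ty,y_{t,k})\le Ce^{-\gamma k}$.

If $m=\mu$, then (H1) implies the other two conditions: take $y=g_0$ and $y_{t,k}=g_{t,k}$.

**Theorem C.** The conclusions of Theorem B hold for every triple $(T,\mu,m)$ satisfying (H1)–(H3).

We prove this in §§3–4 and verify the hypotheses in §§5–6.

## 3. Loss of memory for particles carrying tapes

In this section intervals consist of integers, and $|I|$ denotes cardinality.

Fix $N$. For $t\ge1$ let $a_t\in V\cup\{0\}$ and $R_t\in\{0,\dots,N\}$ be everywhere defined measurable functions of a tape. Assume that:

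1. the event $\{a_t=v,\ R_t=k\}$ depends only on $\omega_{[t-k,t+k]}$;
2. $\mathbb P(R_t\ge k)\le C_1e^{-\gamma_1k}$ and $\mathbb P(a_t\ne0)\le\varepsilon_0$, where $C_1\ge1$.

Given arbitrary letters $\zeta=(\zeta^p_s)_{p\in\mathbb Z^d,\,s\le N}$, define a system $\mathcal S(\zeta)$ as follows. Particle $p$ starts at site $p$ and carries a tape $\omega^p$. This tape equals $\zeta^p$ in the cells $s\le N$, and all later letters of all tapes are i.i.d. At step $t$, between times $t-1$ and $t$, the particles are exchanged according to the symbols $a_t(\omega^p)$.

The *view* at $(i,n)$ is the restriction to $[n-N,n+N]$ of the tape of the particle at site $i$ at time $n$.

**Proposition 1.** There are $L,\varepsilon_0,C$ depending only on $d,C_1,\gamma_1$, and $c>0$ depending only on $\gamma_1$, with the following property. If $N\ge2L$, any two systems $\mathcal S(\zeta)$ and $\mathcal S(\zeta')$ have a coupling such that, for all $i$ and all $n\ge10N$,
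$$\mathbb P(\text{the views at }(i,n)\text{ differ})\le Cn^de^{-cN}.$$

**Proof.** We will choose $L$ large. Put $\varepsilon_0=e^{-\gamma_1L}$ and $\beta=\gamma_1/72$. For a given tape, put $\rho_t=\max(L,R_t)$ and call $[t-\rho_t,t+\rho_t]$ the *window* of step $t$. The step and its window are *active* if $a_t\ne0$ or $R_t>L$. A particle does not move at an inactive step.

We will twice use the following fact. If a minimal cover of an interval by intervals is listed in order, then the odd-numbered members are pairwise disjoint, and so are the even-numbered members.

*Step 1: one tape.* Say that a finite interval $I$ is *covered* if it is a union of active windows. This event depends only on $\omega_I$. We claim that, for large $L$ and an i.i.d. tape,
$$\mathbb P(I\text{ is covered})\le e^{-3\beta|I|}.\tag{3}$$

For $k\ge L$, the event that step $t$ is active with $\rho_t=k$ depends only on $\omega_{[t-k,t+k]}$. Its probability is at most $C_1e^{-\gamma_1k}$. A covered interval contains disjoint active windows of total length at least $|I|/2$. Their radii sum to at least $|I|/6$. Using independence and summing over all such families gives the bound
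$$e^{-\gamma_1|I|/12}\Big(1+\sum_{k\ge L}C_1e^{-\gamma_1k/2}\Big)^{|I|}.$$
This proves (3) once the inner sum is at most $\gamma_1/24$.

*Step 2: the coupling.* Take i.i.d. letters $U(i,t,s)$, for $i\in\mathbb Z^d$, $t\ge1$ and $s\in\mathbb Z$. Both copies use the same $U$. Let $\mathcal F_t$ be generated by the letters $U(\cdot,t',\cdot)$ with $t'\le t$.

The tapes are written gradually. At time $t$, the tape of a particle is written up to its *horizon*
$$H(t)=\max\big(N,\ \max_{1\le s\le t}(s+\rho_s)\big).$$
At step $t$, the particle currently at site $i$ provisionally fills each cell $s>H(t-1)$ with $U(i,t,s)$. It evaluates $a_t$ and $\rho_t$, keeps the new letters with $s\le t+\rho_t$, and discards the others. Then the exchanges take place. By assumption 1, later writing does not change $a_t$ or $\rho_t$.

In either copy, $p\mapsto X_p(t-1)$ is an $\mathcal F_{t-1}$-measurable bijection. Hence the sequences $U(X_p(t-1),t,\cdot)$ are i.i.d. over $p$ and independent of $\mathcal F_{t-1}$. Each particle keeps an initial segment of its own sequence, ending at a stopping time. The strong Markov property of i.i.d. sequences gives:

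$(*)$ In either copy, conditionally on $\mathcal F_t$, all letters beyond the horizons at time $t$ are i.i.d. with the original letter law.

In particular, both copies have the required laws.

*Step 3: how disagreements propagate.* Consider the two particles, one from each copy, at site $i$ at time $t$. Call $(i,t)$ *matched* if they have the same horizon $H$ and there is an integer $u$ such that

* their tapes agree on $[u,H]$, and
* all their windows for steps later than $t$ lie in $[u,\infty)$.

If $(j,t-1)$ is matched, then by assumption 1 the two particles have the same symbol and window at step $t$. They write the same letters in the same cells, and they still satisfy the matching conditions afterwards. Consequently:

(P) If $(j,t-1)$ is matched for all $|j-i|\le1$, then $(i,t)$ is matched.

For $t\ge2N$, call $(i,t)$ *quiet* in a copy if no active window of the particle at $(i,t)$, from any past or future step, meets $[t-2L,t]$.

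Such a particle stays at $i$ during steps $t-2L,\dots,t$, and its horizon before these steps is at most $t-L-1$. So its horizon at time $t$ is $t+L$, and each cell $s\in[t-L,t+L]$ contains $U(i,s-L,s)$. Its later inactive windows lie in $[t-L,\infty)$, and its later active windows lie in $(t,\infty)$. Taking $u=t-L$ gives:

(Q) A point that is quiet in both copies is matched.

*Step 4: unmatched points are unlikely.* We show that, for $t_*\ge7N$,
$$\mathbb P((i,t_*)\text{ is unmatched})\le Ct_*^de^{-\beta N/4}.\tag{4}$$

Suppose $(i,t_*)$ is unmatched. By (P) there is a path of unmatched points $(i_t,t)$, $t_*-N\le t\le t_*$, with $i_{t_*}=i$ and $|i_t-i_{t-1}|\le1$.

A *burst* of a particle is a maximal interval in the union of its active windows. By (Q), for each $t$ on the path, the particle at $(i_t,t)$ in one of the copies has a burst meeting $[t-2L,t]$.

First suppose that one of these bursts has at least $N$ points. Choose $N$ consecutive points of it, including a point of $[t-2L,t]$. The union of the active windows meeting these points is a covered interval $I\subset[t_*-5N,t_*+3N]$ with $|I|\ge N$. This interval avoids the prescribed cells, and the particle started within distance $t_*$ of $i$. By (3), this case has probability at most
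$$2(2t_*+1)^d(8N+1)^2e^{-3\beta N}.\tag{5}$$

Otherwise, each of these bursts $I=[b,e]$ has $b\ge4N$. Enlarge it to $J=[b-L-1,\,e+2L]$. Then $t\in J$ and $L\le|J|\le3|I|$. Let $j$ be the position of the particle at time $\min J$, so that $|j-i_t|\le|J|$.

At that time the particle's horizon is less than $b$. Indeed, its inactive windows so far end by $b-1$. An active window of one of those steps that reached $b$ would contain $b-1$, contradicting the maximality of $I$. Thus the following event occurs for one of the two copies $\iota$:

$Z(\iota,j,J)$: in copy $\iota$, the particle at site $j$ at time $\min J$ has horizon less than $b$, and $[b,e]$ is covered for its tape.

For deterministic $(\iota,j,J)$, this event belongs to $\mathcal F_{\max J}$. By $(*)$ and (3),
$$\mathbb P\big(Z(\iota,j,J)\mid\mathcal F_{\min J}\big)\le e^{-\beta|J|}.\tag{6}$$

The enlarged bursts cover $[t_*-N,t_*]$. Take a minimal subcover $J_1,\dots,J_r$, listed from right to left, with sites $j_k$, copies $\iota_k$ and lengths $\ell_k\ge L$. Then
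$$\sum_k\ell_k\ge N,\qquad |j_1-i|\le2\ell_1,\qquad |j_{k+1}-j_k|\le2(\ell_k+\ell_{k+1}).$$

Fix the lengths. There are at most $\ell_1$ choices for $J_1$, and at most $\ell_k$ choices for $J_{k+1}$ given $J_k$. There are at most $(9\ell_1)^d$ choices for $j_1$, and at most $(9\ell_k\ell_{k+1})^d$ choices for $j_{k+1}$ given $j_k$. So there are at most $\prod_k(2\cdot9^d\ell_k^{2d+2})$ lists $(\iota_k,j_k,J_k)_k$.

For each list, one parity class consists of disjoint intervals of total length at least $\frac12\sum_k\ell_k$. Both copies use the same filtration, so successive conditioning in (6) bounds the probability of the list by $\exp(-\frac\beta2\sum_k\ell_k)$. The total probability is at most
$$e^{-\beta N/4}\sum_{r\ge1}\Big(\sum_{\ell\ge L}2\cdot9^d\ell^{2d+2}e^{-\beta\ell/4}\Big)^r.$$
For large $L$ this is at most $e^{-\beta N/4}$. Together with (5), this proves (4).

*Step 5: the views.* Suppose all points $(j,t)$ with $|j-i|\le3N$ and $n-3N\le t\le n+N$ are matched. The symbols in the two copies then agree throughout this region. Tracing forwards and backwards, the two particles at $(i,n)$ follow the same path during steps $n-2N,\dots,n+N$. At each of these steps they write the same letters in the same cells.

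Every cell of $[n-N,n+N]$ is written during these steps, so the views agree. A union bound using (4) completes the proof. ∎

## 4. Proof of Theorem C

A *space-time observable* is a function
$$\Phi(x)=\Phi_0\big(((F^tx)_i)_{(i,t)\in\Gamma}\big),$$
where $\Gamma\subset\mathbb Z^d\times\mathbb N_0$ is finite and nonempty and $\Phi_0$ is Lipschitz. Put $[\Phi]=|\Gamma|\,\|\Phi_0\|_{\rm Lip}$. The *times* of $\Phi$ are the second coordinates of the points of $\Gamma$.

**Lemma 2.** Suppose the zones are $(K,\alpha)$-regular and have sufficiently small total $\mu$-measure. Let $\Phi$ have times in $[0,s]$ and let $\Psi$ have times in $[s+n,S]$. There is a number $\kappa=\kappa(\Psi,s,n)$, independent of $\Phi$ and $\nu$, such that
$$|\nu(\Phi\,(\Psi-\kappa))|\le CD(1+S)^{d+1}[\Phi][\Psi]e^{-cn}.$$
This holds for every $\nu$ as in Theorem B(a). It also holds, with $D=1$, for $\nu=\mu^\infty$ and $\nu=F_*\mu^\infty$.

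**Proof.** Put $N=\lfloor n/11\rfloor$ and $u=s+N$.

*Symbols read from a tape.* Let $R_t$ be the least $k\le N$ with $r_{t,k}<\delta(g_{t,k})$, and put $a_t=a(g_{t,R_t})$. When such a $k$ exists, $a_t=a(g_t)$ almost surely. When none exists, put $R_t=N$ and $a_t=0$.

If the inequality fails at $k$, then $\delta(g_t)\le2r_{t,k}$. This has probability at most
$$\mathbb P(r_{t,k}>e^{-\gamma k/2})+K(2e^{-\gamma k/2})^\alpha\le Ce^{-\alpha\gamma k/2}.$$
Also $\mathbb P(a_t\ne0)\le\mu(\bigcup_vA_v)$. Thus the assumptions of §3 hold after any shift of time, with $\gamma_1=\alpha\gamma/2$ and with $C_1$ independent of $N$ and of the zones. Take $L$ and $\varepsilon_0$ from Proposition 1. We may assume $N\ge2L$, since otherwise the lemma holds with $\kappa=0$.

*Approximating one particle.* Put
$$(\hat y_t,\hat a_t)=\begin{cases}(y_{t,N},\,a(y_{t,N})),&t\le u,\\ (g_{t,N},\,a_t),&t>u.\end{cases}$$
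If a random point $y'$ satisfies $\mathbb E\operatorname{dist}(T^ty,y')\le\eta$, then regularity and Markov's inequality give
$$\mathbb P(a(T^ty)\ne a(y'))\le\eta^{1/2}+K\eta^{\alpha/2}.$$
Using (H3) for $t\le u$, and (H1) and (H2) for $t>u\ge N$, we obtain
$$\mathbb E\operatorname{dist}(\hat y_t,T^ty)+\mathbb P(\hat a_t\ne a(T^ty))\le Ce^{-cN}\qquad(t\ge0).\tag{7}$$

*Approximating the lattice.* Give the particles independent data $(z^p,\omega^p)$ with laws $f_p(y)\,\mathbb P$, and put $x_p=y(z^p,\omega^p)$. Then $x$ has law $\nu$. Estimate (7) holds for each particle with an extra factor $D$.

Run a second lattice using the symbols $\hat a_t$. Let $\hat\Phi$ and $\hat\Psi$ be the values of $\Phi_0$ and $\Psi_0$ on the states $\hat y_t$ of that lattice. Only the set $\Lambda$ of particles starting within distance $S$ of the observed sites matters, and
$$|\Lambda|\le(|\Gamma_\Phi|+|\Gamma_\Psi|)(2S+1)^d.$$
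If all their symbols up to time $S$ are correct, the same particles occupy the observed points in both lattices. Sum (7) over $p\in\Lambda$ and $t\le S$. For any $|\kappa|\le\sup|\Psi_0|$, replacing $\Phi(\Psi-\kappa)$ by $\hat\Phi(\hat\Psi-\kappa)$ then changes the expectation by at most
$$CD(1+S)^{d+1}[\Phi][\Psi]e^{-cN}.\tag{8}$$

Let $\mathcal H_p=\sigma(z^p,\omega^p_{\le u+N})$. By (H3),
$$\mathbb E\big|f_p(y)-\mathbb E[f_p(y)\mid\mathcal H_p]\big|\le2\,\mathbb E|f_p(y)-f_p(y_{0,N})|\le CDe^{-\gamma N}.$$
We may therefore replace each density $f_p(y)$ by $\mathbb E[f_p(y)\mid\mathcal H_p]$, at a further cost of the form (8).

*Conditioning.* Condition on $\mathcal H=\bigvee_p\mathcal H_p$. This fixes $\hat\Phi$ and the arrangement of the second lattice at time $u$. After the change of densities, the letters in cells beyond $u+N$ are conditionally i.i.d.

Relabel the particles by their positions at time $u$, and shift time by $u$. The second lattice becomes a system $\mathcal S(\zeta)$, and $\hat\Psi$ is a fixed function of $|\Gamma_\Psi|$ views at times at least $10N$.

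Let $\kappa$ be the expectation of this function in $\mathcal S(\zeta_0)$, for one fixed $\zeta_0$. Proposition 1 gives
$$|\mathbb E[\hat\Psi\mid\mathcal H]-\kappa|\le CS^d[\Psi]e^{-cN}.$$
This proves the estimate.

For $\mu^\infty$, use $y=g_0$, $y_{t,k}=g_{t,k}$ and $f_p=1$. For $F_*\mu^\infty$, do the same but start the particles at time $-1$ from $g_{-1}$. This adds one exchange step at $t=0$ and enlarges $\Lambda$ by one layer. In both cases $\kappa$ is unchanged. ∎

**Construction of $\mu_A$.** Let $\eta$ be any probability on $M$. Under $\eta^{\otimes\mathbb Z^d}$, translation invariance gives the mass transport identity
$$\mathbb P((F^nx)_0\in B)=\sum_p\mathbb P(X_p(n)=0,\,T^nx_p\in B)=\sum_p\mathbb P(X_0(n)=-p,\,T^nx_0\in B)=T^n_*\eta(B).\tag{9}$$
In particular, all one-site marginals of $\nu_n:=F^n_*\mu^\infty$ equal $\mu$.

Let $\Psi$ have times in $[0,k]$. Apply Lemma 2 to $\Phi=1$ and $\Psi\circ F^n$, for both $\mu^\infty$ and $F_*\mu^\infty$. This gives
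$$|\nu_n(\Psi)-\nu_{n+1}(\Psi)|\le C(1+n+k)^{d+1}[\Psi]e^{-cn}.$$
Taking $k=0$ shows that $\nu_n$ converges weakly. The limit $\mu_A$ is translation invariant and has one-site marginals $\mu$.

Although $\Psi$ may be discontinuous, we still have $\nu_n(\Psi)\to\mu_A(\Psi)$. By Lusin's theorem, there is a compact set $M'\subset M$ of $\mu$-measure arbitrarily close to 1 on which $T^t$ and $a\circ T^t$ are continuous for all $t\le k$. The function $\Psi$ depends on a finite set $\Lambda$ of coordinates and is continuous on $(M')^\Lambda$. It has a continuous extension from that set with the same bound. Under each $\nu_n$ and under $\mu_A$, the two functions differ with probability at most $|\Lambda|\,\mu(M\setminus M')$. This proves the convergence, and hence
$$|\nu_n(\Psi)-\mu_A(\Psi)|\le C(1+k)^{d+1}[\Psi]e^{-cn}.\tag{10}$$
Taking $\Psi=\psi\circ F$ shows that $\mu_A$ is $F$-invariant.

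**Proof of (a).** Apply Lemma 2 to $\Phi=\varphi\circ F^s$ and $\Psi=\psi\circ F^{s+n}$. The case $\Phi=1$, $\nu=\mu^\infty$, together with (10), gives
$$|\kappa-\mu_A(\psi)|\le C(1+s+n)^{d+1}[\psi]e^{-cn}.$$
Estimate (2) follows.

Now apply (2) with $\varphi=\psi-\mu_A(\psi)$, for real $\psi$. It shows that $\sum_{t<n}\varphi\circ F^t$ has second moment $O(n\log n)$ under $\nu$. By Borel–Cantelli, the averages tend to zero almost surely along the squares. By boundedness they do so along all integers. A countable dense family of local Lipschitz functions gives convergence of the empirical measures.

**Proof of (b).** Put $R=\operatorname{dist}(\Lambda_\varphi,\Lambda_\psi)$. By (10), for every $s$ the covariance in (1) differs from
$$\operatorname{Cov}_{\mu^\infty}(\varphi\circ F^s,\psi\circ F^{s+n})$$
by at most $C(1+n)^{d+1}[\varphi][\psi]e^{-cs}$.

If $n\ge R/4$, take $s=n$ and bound the last covariance by Lemma 2. If $n<R/4$, take $s=\lfloor R/4\rfloor$. Then $2s+n<R$, so the two functions depend on disjoint sets of coordinates and their covariance is zero. Both cases give (1).

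**Proof of (c).** At the first exchange involving site $i$, say at step $t$, particle $i$ and some particle $p\ne i$ with $|p-i|\le t$ both have nonzero symbols. Under $\mu^\infty$, the probability that this happens by time $n$ is at most $n(2n+1)^d\varepsilon^2$. If it does not happen, $(F^nx)_i=T^nx_i$. Hence
$$|\nu_n(\psi)-\mu^\infty(\psi)|\le2[\psi]\,n(2n+1)^d\varepsilon^2.$$
Take $n=\lceil 2c^{-1}|\log\varepsilon|\rceil$ and use (10).

Throughout, powers of time were absorbed by reducing $c$ by a fixed factor and enlarging $C$. So $c$ depends only on $\gamma$ and $\alpha$. Theorem C is proved. ∎

## 5. Young towers and the proof of Theorem B

We use Young towers in symbolic form. An *exponential Young tower* for $(T,\mu)$ consists of a countable alphabet $\mathcal A$, a shift-invariant probability $Q$ on $\mathcal A^{\mathbb Z}$, a height $h:\mathcal A\to\mathbb N$ with exponential tails under $Q$, and a measurable map $\pi:\mathcal A^{\mathbb Z}\to M$. We require the following on a set of full measure, for some $C$ and $\theta<1$. Here $\sigma$ is the shift.

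**(Y1)** $\pi(\sigma b)=T^{h(b_0)}\pi(b)$, and $\mu(B)$ is proportional to $\int\sum_{0\le l<h(b_0)}1_B(T^l\pi b)\,dQ(b)$.

**(Y2)** If $b$ and $b'$ agree on $[-k,k]$ and $0\le l<h(b_0)$, then $\operatorname{dist}(T^l\pi b,T^l\pi b')\le C\theta^k$.

**(Y3)** The conditional probabilities $Q(b_0\mid b_1b_2\dots)$ are positive. For $k\ge0$, their logarithms change by at most $C\theta^k$ when $b_{k+1},b_{k+2},\dots$ are changed.

For the towers of [Y] with exponential tails, $(\mathcal A^{\mathbb Z},Q)$ is the natural extension of the return map to the base, and $h$ is the return time. Property (Y2) expresses forward contraction on stable leaves and backward contraction on unstable leaves. Property (Y3) is the distortion estimate for the quotient return map with its invariant measure. We do not assume that the tower is aperiodic.

The next reduction is due to Korepanov [K]. We include a proof in the form we need.

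**Lemma 3.** A system with an exponential Young tower has one in which $Q$ is a product measure.

**Proof.** Let $Q^+$ be the one-sided marginal of $Q$. Give one-sided sequences the metric $\theta^k$, where $k$ is the length of their common initial segment. Fix $B$ with $B':=\theta B+C<B$. Choose $0<\eta<e^{-B'}$ with $B'/(1-\eta e^{B'})\le B$. Call a probability density $f$ with respect to $Q^+$ *good* if $\log f$ is $B$-Lipschitz.

Under a good density, the first symbol equals $b$ with probability at most $e^BQ(b_0=b)$. Given this symbol, the remaining sequence has density $f_b\propto f(b\,\cdot)\,Q(b\mid\cdot)$, whose logarithm is $B'$-Lipschitz. Since $f_b\ge e^{-B'}$, we can write
$$f_b=\eta+(1-\eta)f_b'$$
with $f_b'$ good.

Start from $f=1$ and reveal symbols one at a time. After each symbol, use this decomposition to stop with probability $\eta$. This produces a finite word $w$ followed by an independent sequence with law $Q^+$. Let $h(w)$ be the sum of the heights of its symbols. For small $s>0$,
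$$\mathbb Ee^{sh(w)}\le\sum_{n\ge1}\eta(1-\eta)^{n-1}\Big(1+e^B\!\int(e^{sh}-1)\,dQ\Big)^n<\infty .$$

By iteration, $Q^+$ is the law of a concatenation of i.i.d. words. Averaging over shifts shows that $Q$ is the stationary version of this concatenation: the word at the origin is biased by its length, and the origin is uniform within it.

Take the words as a new alphabet with the product measure, and compose $\pi$ with concatenation. The description of $Q$ gives (Y1). Property (Y2) is inherited, and (Y3) is trivial. ∎

We also use the following theorem.

**Theorem (Angel–Spinka [AS, Theorem 1]).** A stationary irreducible aperiodic Markov chain $(\xi_j)$ on a countable state space, with exponential return times, is a finitary factor of an i.i.d. sequence, with a coding window that has exponential tails.

This means that $\xi_j$ is determined by the letters within a random distance of $j$. That distance is a stopping time for reading outwards from $j$, and it has exponential tails.

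**Lemma 4.** A mixing system with an exponential Young tower satisfies (H1).

**Proof.** By Lemma 3, assume that the tower has i.i.d. symbols, which we call words. Let $q$ be the greatest common divisor of their heights.

Consider the Markov chain on pairs $(w,l)$ with $0\le l<h(w)/q$. It increases $l$ by one until it reaches the top, then jumps to $(w',0)$ with a fresh word $w'$. Call these jumps *renewals*. The chain is irreducible and aperiodic. Its return times to a fixed state $(w,0)$ are geometric sums of variables with exponential tails, so they have exponential tails.

Let $(\xi_j)$ be the stationary chain. It determines the sequence of words $\mathbf w^{(j)}$, indexed so that the word in progress at time $j$ has index 0. If $l_j$ is the current level, put
$$g_{qj+i}=T^{ql_j+i}\pi(\mathbf w^{(j)}),\qquad0\le i<q.$$
Then $g_{t+1}=Tg_t$.

The law $\mu'$ of $g_0$ is $T^q$-invariant, and (Y1) gives $\mu=q^{-1}\sum_{i<q}T^i_*\mu'$. Thus $\mu'\ll\mu$. Since $\mu$ is ergodic for $T^q$, we get $\mu'=\mu$.

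By the Angel–Spinka theorem, realize $(\xi_j)$ as a finitary factor of the letters $(\omega_{qj})_j$ of a tape. Given $t$ and $k\ge3q$, put $j=\lfloor t/q\rfloor$ and $k'=\lfloor k/(3q)\rfloor$. For a small constant $c_0>0$, consider the event that

* all $\xi_{j'}$ with $|j'-j|\le k'$ have coding window at most $k'$, and
* each of $(j-k',j]$ and $(j,j+k']$ contains at least $c_0k'$ renewals.

This event is determined by $\omega_{[t-k,t+k]}$. By the tail bound for coding windows and a Chernoff bound for sums of heights, it fails with probability at most $Ce^{-ck}$.

On this event, $\omega_{[t-k,t+k]}$ determines the current level, the current word, and at least $\lfloor c_0k'\rfloor$ words on each side. By (Y2), it locates $g_t$ in a set of diameter at most $C\theta^{c_0k'}$. There are only countably many such sets. Choose a point of each to define $g_{t,k}$, and let $r_{t,k}$ be this diameter bound.

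Off the event, or if $k<3q$, take any fixed point of $M$ and $r_{t,k}=1$. This proves (H1). ∎

Lemma 4 and Theorem C prove Theorem B. ∎

## 6. Interval maps and the proof of Theorem A

Let $T$ be a mixing piecewise expanding map, let $m$ be Lebesgue measure, and let $\mathcal L$ be the transfer operator. We write $\operatorname{Var}f$ for the essential variation of $f$ extended by zero to $\mathbb R$, and $\operatorname{Var}_Jf$ for its essential variation inside an open interval $J$.

We use a classical fact [R]: $\mu$ has a density of bounded variation, and $\mathcal L^nf$ converges to this density in $L^1$, uniformly over probability densities $f$ whose variation is at most a given constant.

Let $\mathcal I_n$ be the finite set of inverse branches $\chi:I_\chi\to Z_\chi$ of $T^n$, where the $Z_\chi$ are the open $n$-cylinders. Put $\mathcal L_\chi f=1_{I_\chi}|\chi'|\,f\circ\chi$.

We have $|\chi'|\le\lambda^{-n}$. The chain rule gives $|\chi''|\le\Delta|\chi'|$, with $\Delta$ independent of $n$. Hence, for open intervals $J\subset I_\chi$,
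$$\operatorname{Var}_J(\mathcal L_\chi f)\le\lambda^{-n}\operatorname{Var}_{\chi J}f+\Delta\int_{\chi J}|f|.\tag{11}$$
Also,
$$\|\mathcal L_\chi f\|_\infty\le\lambda^{-n}\Big(\operatorname{Var}_{Z_\chi}f+|Z_\chi|^{-1}\int_{Z_\chi}|f|\Big).\tag{12}$$
These give $\sum_{\chi\in\mathcal I_n}\operatorname{Var}(\mathcal L_\chi f)\le3\lambda^{-n}\operatorname{Var}f+C_n\|f\|_1$. Iterate this for one $n$ with $3\lambda^{-n}<1$. We obtain $C_*$ and $\theta<1$ such that, for all $n\ge0$,
$$\sum_{\chi\in\mathcal I_n}\operatorname{Var}(\mathcal L_\chi f)\le C_*(\theta^n\operatorname{Var}f+\|f\|_1).\tag{13}$$

### 6.1 Verification of (H1)–(H3)

Write $m_J$ for normalized Lebesgue measure on $J$. A branch in $\mathcal I_n$ has *height* $n$.

**Lemma 5.** There is an open interval $J$ such that each of $m$ and $m_J$ is a countable convex combination $\sum_\chi p_\chi\,\chi_*m_J$. The branches occurring are defined on all of $J$, and their heights have exponential tails. In the decomposition of $m_J$, the heights have greatest common divisor 1.

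**Proof.** Choose $j$ with $2C_*\lambda^{-j}\le1/8$. Partition $[0,1]$ into small intervals whose interiors contain no endpoint of any $I_\chi$, $\chi\in\mathcal I_j$. One of these interiors, $J$, satisfies
$$\Delta|J|\le1/2,\qquad \mu(J)\ge|J|.$$
Put $B=\max(4C_*+1,2/|J|)$. Choose $n_0\ge j$ so large that $\theta^{n_0-j}B\le1$ and
$$\int_J\mathcal L^nf\ge|J|/2$$
for all $n\ge n_0$ and all probability densities with $\operatorname{Var}f\le B$.

A *family* is a collection of nonnegative functions $f_\chi$, supported in $I_\chi$ and indexed by the branches of one height. It represents the measure $\sum_\chi\chi_*(f_\chi m)$. Call it *proper* if $\sum_\chi\int f_\chi=1$ and $\sum_\chi\operatorname{Var}f_\chi\le B$. Its $n$-step image consists of the functions $\mathcal L_{\chi'}f_\chi$, $\chi'\in\mathcal I_n$, indexed by $\chi\circ\chi'$. The image represents the same measure.

Let $(\tilde f_\chi)$ be the $n$-step image of a proper family, where $n\ge n_0$. By (13), both this image and the $(n-j)$-step image have total variation at most $2C_*$. Also
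$$G:=\sum_\chi\int_J\tilde f_\chi\ge|J|/2.$$
Each branch of height $j$ is defined on all of $J$ or on none of it. Applying (11) to the last $j$ steps gives $\sum_\chi\operatorname{Var}_J\tilde f_\chi\le1/8+\Delta G$. Therefore
$$\sum_\chi\operatorname*{ess\,inf}_J\tilde f_\chi\ \ge\ \frac G{|J|}-\Delta G-\frac18\ \ge\ \frac18 .$$

Choose $0\le c_\chi\le\operatorname{ess\,inf}_J\tilde f_\chi$ with $\sum_\chi c_\chi=1/8$, and subtract $c_\chi1_J$ from $\tilde f_\chi$. If $c_\chi>0$, then $J\subset I_\chi$, and the removed measure is $c_\chi|J|\,\chi_*m_J$.

The remainder has mass $1-|J|/8\ge7/8$ and total variation at most $2C_*+1/4$. After normalization it is again proper. Repeating the procedure removes the fraction $|J|/8$ of the remaining mass every $n$ steps.

The densities $1$ and $1_J/|J|$ are proper families of height zero, so we obtain both decompositions with exponential tails. For $m_J$, average the decompositions obtained with $n=n_0$ and $n=n_0+1$. ∎

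**Lemma 6.** The triple $(T,\mu,m)$ satisfies (H1)–(H3).

**Proof.** Let $(\chi_j)_{j\in\mathbb Z}$ be i.i.d. branches drawn from the decomposition of $m_J$, and put
$$\pi=\lim_{k\to\infty}\chi_0\circ\dots\circ\chi_k(x),\qquad x\in J.$$
The branches are uniform contractions, so the limit does not depend on $x$ and has law $m_J$.

The measure defined in (Y1) is $T$-invariant and absolutely continuous, so it equals $\mu$. Contraction gives (Y2). We thus have a tower with i.i.d. words and $q=1$, and Lemma 4 gives (H1). Let $(\xi_t)$ be the stationary chain in that lemma.

Let $z$ be an independent sequence of independent branches. Its first branch is drawn from the decomposition of $m$, and all later ones from that of $m_J$. The partial sums of their heights are its renewal times. Let $\tau$ be the first of these that is also a renewal time of $(\xi_t)$.

The time $\tau$ has exponential tails. This is the classical coupling theorem for independent aperiodic renewal processes whose delays and increments have exponential tails [L, Chapter II].

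Use the branches of $z$ up to time $\tau$, and those of the stationary chain afterwards. By the strong Markov property, the spliced sequence has the same law as $z$. Its infinite composition therefore defines a point $y$ with law $m$. For $t\ge\tau$ we have $T^ty=g_t$, which proves (H2).

Put $k'=\lfloor k/2\rfloor$. The spliced branches that have begun by time $t+k'$ determine $T^ty$ within $\lambda^{-k'}$. These branches are functions of $z$ and $\xi_0,\dots,\xi_{t+k'}$. Those states can be read from $\omega_{\le t+k}$ unless some $\xi_j$ with $j\le t+k'$ has coding window larger than $t+k-j$. Summing over $j$, this has probability at most $Ce^{-ck}$. This proves (H3). ∎

By (13), $\mu$ and all $T^t_*m$ have densities bounded by a constant $C_T$. Every choice of interval zones is therefore $(8dC_T,1)$-regular, whatever the distances between the zones. If their lengths are at most $\varepsilon$, their total $\mu$-measure is at most $2dC_T\varepsilon$.

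So Theorem C applies for small $\varepsilon$. It gives $\mu_A$ and Theorem A(b). It remains to show that $\mu_A\in\mathcal B$ and to treat initial measures in $\mathcal B$.

### 6.2 A Lasota–Yorke inequality for every $\lambda>1$

Write $|\nu|$ for the total variation norm. If $\nu\in\mathcal B$, then $|\nu|\le\|\nu\|$, and each finite marginal has a density $f$ with
$$\int\operatorname{Var}_{x_p}f\;dx_{\ne p}\le\|\nu\|\tag{14}$$
for every coordinate $p$; see [KL05].

**Lemma 7.** For all interval zones and all $k\ge1$,
$$\|F^k_*\nu\|\le(2k+1)^d(8dk+3)\lambda^{-k}\|\nu\|+C_k|\nu|,$$
where $C_k$ does not depend on the zones.

**Proof.** Let $\varphi$ be local and $C^1$ with $|\varphi|\le1$. Split $\nu((\partial_i\varphi)\circ F^k)$ according to the particle $p$ that occupies site $i$ at time $k$. There are at most $(2k+1)^d$ possibilities.

Fix $p$ and all coordinates other than $x_p$. Let $f(x_p)$ be the resulting slice of the density of a sufficiently large marginal.

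Cut each cylinder $Z_\chi$, $\chi\in\mathcal I_k$, at the points where some $T^tx_p$, $1\le t\le k$, is an endpoint of a zone. This gives at most $4dk+1$ intervals $Z'$ per cylinder. On each $Z'$, the positions of all particles up to time $k$ are constant.

If $X_p(k)=i$ on $Z'$, then only the $i$th coordinate of $F^kx$ depends on $x_p$, and it equals $T^kx_p$. Changing variables and integrating by parts gives
$$\Big|\int_{Z'}(\partial_i\varphi)(F^kx)\,f(x_p)\,dx_p\Big|\le\operatorname{Var}\big(\mathcal L_\chi(1_{Z'}f)\big).$$
Use (11) for the interior variation and (12) for the two boundary jumps. The sum over all $Z'$ is at most
$$\big(1+2(4dk+1)\big)\lambda^{-k}\operatorname{Var}f+C_k\|f\|_1 .$$
Integrate over the other coordinates, use (14), and sum over $p$. ∎

For large $k$ the first coefficient is less than 1. Since $|F_*\nu|\le|\nu|$, iteration gives
$$\sup_n\|F^n_*\nu\|\le C\|\nu\|.\tag{15}$$
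The measure $\mu^\infty$ belongs to $\mathcal B$, and $\|\cdot\|$ is lower semicontinuous under weak convergence. Hence $\mu_A\in\mathcal B$ and $\|\mu_A\|\le C$.

### 6.3 Initial measures in $\mathcal B$

For $0<r\le1/2$, let $k_r(x)=r^{-1}(1-|x|/r)_+$, regarded as a function on $\mathbb R/\mathbb Z$. Let $\nu\in\mathcal B$ and let $\Lambda$ be finite. Convolve the marginal $\nu_\Lambda$ with $k_r$ in each coordinate, and call the result $\nu_\Lambda^r$. Applying (14) one coordinate at a time gives
$$|\nu_\Lambda-\nu_\Lambda^r|\le r|\Lambda|\,\|\nu\|.\tag{16}$$

The measure $\nu^r_\Lambda$ is the mixture, with weight $\nu(dx)$, of the product measures $\bigotimes_{p\in\Lambda}k_r(\cdot-x_p)\,m$. Each of these satisfies (2) with $D=2r^{-2}$.

Take $\Lambda$ to be the $(s+n)$-neighbourhood of $\Lambda_\varphi\cup\Lambda_\psi$, and take $r=\frac12e^{-cn/3}$. After reducing $c$, we obtain
$$\big|\nu\big(\varphi\circ F^s\cdot(\psi\circ F^{s+n}-\mu_A(\psi))\big)\big|\le C\|\nu\|(1+s)^{d+1}[\varphi][\psi]e^{-cn}.\tag{17}$$
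The second-moment argument of §4 now proves Theorem A(c).

For (a), let $\psi$ be measurable and local with $|\psi|\le1$. Let $\psi_r$ be its convolution with $k_r$ in each coordinate of $\Lambda_\psi$. Then $[\psi_r]\le3|\Lambda_\psi|/r$.

Put $\eta_n=F^n_*\nu-\nu(1)\mu_A$. By (15), (16), and (17) with $s=0$ and $\varphi=1$,
$$|\eta_n(\psi)|\le|\eta_n(\psi-\psi_r)|+|\eta_n(\psi_r)|\le C\|\nu\|\,|\Lambda_\psi|\,(r+r^{-1}e^{-cn}).$$
Taking $r=\frac12e^{-cn/2}$ proves (a). In particular, every invariant $\nu\in\mathcal B$ equals $\nu(1)\mu_A$. Theorem A is proved. ∎

**Necessity of mixing.** Suppose that a piecewise expanding map $T$ satisfies Theorem A(a) for some choice of zones. Apply it to $(fm)^{\otimes\mathbb Z^d}\in\mathcal B$, where $f$ is any probability density of bounded variation. By (9), $T^n_*(fm)$ converges in total variation to a limit independent of $f$. Hence $T$ has a unique absolutely continuous invariant probability, and this probability is mixing.
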